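\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathsf{Z}}
\def\ZC{\mathsf{ZC}}
\def\ZF{\mathsf{ZF}}
\def\ZFC{\mathsf{ZFC}}
\def\DC{\mathsf{DC}}
\def\SUB{\mathsf{SUB}}
\def\SUBB{\mathsf{SUB}_{\mathsf{B}}}
\def\DCPO{\mathsf{DCPO}_{\mathsf{B}}}
\def\MAX{\mathsf{MAX}_{\mathsf{B}}}
\def\Sx{\mathsf{S}}
\def\gend{\mathsf{end}}
\def\gap{\mathsf{gap}}
\def\Def{\operatorname{Def}}
\def\cat{{}^{\frown}}

\begin{document}
\title[Nets and Borel domains]{Nets and Borel domains,\\ \small a sequentialisation theorem beyond Zermelo set theory}
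\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03B30, 03E15, 03E35, 06B35}
\keywords{reverse mathematics, nets, domain theory, Borel orders, G\"odel hierarchy}

\begin{abstract}
Domain theory is built on nets, because completeness for sequences is too weak in general and the passage from chains to nets uses the Axiom of Choice. We show that both problems vanish for Borel orders. If every increasing sequence in a Borel partial order has a supremum, then so does every increasing net, provably in $\ZF$; with dependent choice, this supremum is attained along a sequence. This theorem is very hard to prove. Its special case \emph{a directed Borel $\omega$-cpo has a greatest element} is a sentence of second-order arithmetic that follows neither from Zermelo set theory with choice, nor from any fixed recursive number of iterations of the power set. Nonetheless, the full theorem is $\Pi^1_3$-conservative over third-order arithmetic. Replacing nets by sequences thus yields a side-branch of the G\"odel hierarchy that reaches past Zermelo set theory.
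\end{abstract}
\maketitle

\section{Aim and motivation}

\subsection{Introduction}
When can a net be replaced by a sequence, and which axioms does this take? Sanders raises this question in his study \cite{San} of nets in Reverse Mathematics (RM hereafter). His basic example is $\SUB_0$: the limit of a convergent increasing net in $[0,1]$ is the limit of an increasing sequence of its terms. Over a mild base theory, $\SUB_0$ is equivalent to a fragment of countable choice (\cite[\S4.2]{San}).

The question comes from domain theory. A partial order is an \emph{$\omega$-cpo} if every increasing sequence has a supremum, and a \emph{dcpo} if every increasing net has one. The countable sets of reals under inclusion form an $\omega$-cpo that is not a dcpo. Suprema for \emph{all} chains do suffice, by the theorem of Iwamura and Markowsky (\cite{Iwa,Mark}), but its proof uses the Axiom of Choice. Domain theorists therefore work with nets (\cite[\S2.2.4]{AJ}).

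In this paper, we replace $[0,1]$ in $\SUB_0$ by an arbitrary \emph{Borel} $\omega$-cpo. The resulting statement is true, and its logical behaviour is much more extreme than that of the third-order theorems in \cite{San}.

\subsection{Summary of results}
First of all, we show in Section \ref{main1} that sequences suffice for Borel orders. Neither the nets nor the supremum operation are assumed to be definable.

\begin{thmA}
The system $\ZF$ proves that every Borel $\omega$-cpo is a dcpo. The system $\ZF+\DC$ proves that every increasing net in a Borel $\omega$-cpo has the same supremum as some increasing sequence of its terms.
\end{thmA}

Secondly, the proof of Theorem A uses Borel determinacy, and hence uncountably many iterations of the power set. Our main result, proved in Section \ref{main2}, is that these iterations cannot be avoided. Let $\MAX$ be the statement that every directed Borel $\omega$-cpo has a greatest element. This is a special case of Theorem A and a sentence of second-order arithmetic.

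\begin{thmB}
The sentence $\MAX$ is not provable in Zermelo set theory with choice. More generally, for each recursive ordinal $\xi$, it is not provable in $\ZFC^-+V{=}L+{}$`$V_{\omega+\xi}$ exists'.
\end{thmB}

In particular, $\MAX$ cannot be proved in Kohlenbach's higher-order RM (\cite{Koh}), even with full comprehension and choice in all finite types.

Thirdly, one would expect a statement as in Theorem B to have high consistency strength. We show in Section \ref{category} that the opposite is the case. Here, $\Z_3$ is third-order arithmetic in its set-theoretic form (Section \ref{systems}).

\begin{thmC}
The system $\Z_3$, extended by both conclusions of Theorem A, proves the same $\Pi^1_3$-sentences as $\Z_3$.
\end{thmC}

The consequences for the G\"odel hierarchy are discussed in Appendix \ref{godel}.

\subsection{Motivation and related work}
We list our reasons for studying these statements, together with the closest earlier results.
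\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item Measurable structures and $\omega$-cpos are combined in the semantics of probabilistic programming (\cite{VKS}). By Theorem A, nothing is lost by using sequences when the order is Borel.
\item It is argued in \cite{NS,San,Plato} that basic theorems about nets and compactness lie on a side-branch of the G\"odel hierarchy. These examples are third-order, and the branch runs along second-order arithmetic. Our example is second-order, and its branch runs past all finite types.
\item Friedman showed that Borel determinacy (\cite{Fr71}), as well as certain diagonalisation and fixed point theorems for invariant Borel functions on Borel equivalence relations and quasi-orders (\cite{Fr81}), need uncountably many iterations of the power set. This is the work closest to ours, and we borrow three ideas from it: the collapsing argument in Theorem \ref{upper}, the comparison of ill-founded models in Section \ref{names}, and the use of definable subsets in Section \ref{words}. Friedman's statements have high consistency strength, in contrast to Theorem C. Moreover, Theorem A is false for quasi-orders (Remark \ref{sharp}). Our main difficulty is to obtain \emph{antisymmetry} without losing suprema.
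\item Borel \emph{linear} orders contain no $\omega_1$-chains, by a theorem of Harrington and Shelah (see \cite{HMS}). Borel partial orders, like eventual domination, can contain them; see \cite{Kan} for the obstruction to linearisation. By Corollary \ref{scott}, $\omega$-completeness excludes such chains.
\end{enumerate}

\section{Preliminaries}

\subsection{Some logical systems}\label{systems}
We write $\Z$ for Zermelo set theory, $\ZC$ for $\Z$ with choice, and $\DC$ for dependent choice. The system $\ZFC^-$ is $\ZFC$ without the power set axiom, formulated with collection and the well-ordering theorem. We put $\Z_3\equiv\ZFC^-+{}$`$\mathcal P(\omega)$ exists'. For a recursive well-ordering of type $\xi$, we put
\[
\Sx_\xi\equiv\ZFC^-+V{=}L+\text{`the given ordering is a well-ordering and $V_{\omega+\xi}$ exists'}.
\]
In $\Sx_\omega$, the set $V_{\omega+\omega}$ is a model of $\ZC$, and of full higher-order arithmetic with choice, that contains all reals. Hence, any second-order sentence provable in these systems is provable in $\Sx_\omega$.

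\subsection{Some tools from set theory}
Borel sets are given by Borel codes, and are reinterpreted via these codes in other models. We use the following standard results.

\begin{fact}[Absoluteness; \cite{Jech}]\label{abs}
A $\Sigma^1_2$-statement with real parameter $a$ has the same truth value in $V$, in $L[a]$, and in all set-generic extensions (Shoenfield). Moreover, $\Pi^1_1$-statements are absolute for transitive models of a large enough finite part of $\ZF$ (Mostowski).
\end{fact}

\begin{fact}[Martin, \cite{Martin}]\label{det}
Every game on $\N$ with Borel payoff is determined.
\end{fact}
The existence of a winning strategy is $\Sigma^1_2$ in the Borel code $c$. Applying Fact \ref{det} in $L[c]$, we see that it holds in $\ZF$.

\begin{fact}[Zero-one law; {\cite[8.46]{Kec}}]\label{zeroone}
Let a group act by homeomorphisms on a Polish space such that any non-empty open set can be moved to meet any other. Then every invariant set with the Baire property is meagre or comeagre.
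\end{fact}

\begin{fact}[Ihoda--Shelah, \cite{IS}]\label{BP}
If there is a Cohen real over $L[a]$ for each real $a$, then all $\mathbf\Delta^1_2$-subsets of Polish spaces have the Baire property.
\end{fact}
The proof of Fact \ref{BP} only uses Cohen forcing and Shoenfield's theorem, both of which are available in $\Z_3$.

\begin{fact}[$\ZFC^-$; see \cite{Fr71,Mat}]\label{con}
Let $\xi$ be a recursive ordinal. If there is a transitive model of $\Z+{}$`$V_\alpha$ exists for all $\alpha$' of height $\omega+\xi+\omega$, then $\Sx_\xi$ is consistent.
\end{fact}
Indeed, such a model can carry out G\"odel's construction along coded well-orderings up to $\lambda=\aleph^L_{\xi+1}$, and it proves that $L_\lambda$ satisfies $\Sx_\xi$.

Finally, fix a countable ordinal $\theta$. Hereditarily countable sets of rank below $\theta$ are coded by well-founded trees of rank below $\theta$. By induction on $\theta$, the set of codes is Borel, and so are equality and membership between the coded sets. Countable unions and the collection of definable subsets of a coded structure are computed by Borel maps on codes. All this is provable in $\ZFC^-$.

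\subsection{Introducing Borel domains}
A \emph{Borel poset} is a Borel set $P\subseteq 2^\N$ with a Borel relation $\le$ that is reflexive, transitive, and antisymmetric. Since any standard Borel space embeds in $2^\N$, this choice of space is harmless.

A set $D\subseteq P$ is \emph{directed} if it is non-empty and any two of its elements have an upper bound in $D$. The directed subsets of $P$ are exactly the ranges of the increasing nets in $P$. The word `increasing' is meant in the weak sense, and $\omega$-cpos need not have a least element. A countable directed set has a cofinal increasing sequence, so it has a supremum in any $\omega$-cpo.

\begin{defi}
We study the following principles.
\begin{itemize}
\item $\SUBB$: for any increasing net $x_d:D\to P$ in a Borel $\omega$-cpo, there is $\Phi:\N\to D$ such that $x_{\Phi(n)}$ is increasing and $\sup_n x_{\Phi(n)}=\sup_d x_d$.
\item $\DCPO$: every Borel $\omega$-cpo is a dcpo.
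\item $\MAX$: every directed Borel $\omega$-cpo has a greatest element.
\end{itemize}
\end{defi}
Clearly, $\SUBB\to\DCPO\to\MAX$. Our upper bounds apply to the strongest principle and our lower bound to the weakest.

\section{Main results I}\label{main1}
We prove Theorem A in Sections \ref{games} and \ref{seq}, and Theorem C in Section \ref{category}.

\subsection{Suprema and games}\label{games}
That a Borel poset is an $\omega$-cpo is a $\Pi^1_3$-statement, and is therefore not covered by Fact \ref{abs}. Determinacy and antisymmetry remove one quantifier.

\begin{lem}[$\ZF$]\label{persist}
A Borel $\omega$-cpo remains an $\omega$-cpo in every set-generic extension.
\end{lem}
\begin{proof}
Being a Borel poset is $\Pi^1_1$ in the code, and hence absolute. For an increasing sequence $\vec x$, let $U$ be its Borel set of upper bounds. Consider the game in which, bit by bit, player I produces $z\in 2^\N$ and player II produces $y,y'\in 2^\N$. Player I wins if and only if
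\[
z\in U\quad\text{and}\quad z\le v\ \text{ for each } v\in\{y,y'\}\cap U.
\]
A strategy $\sigma$ for I is a continuous map $(y,y')\mapsto z$. Put
\[
K_\sigma:=\{y\in 2^\N:(\forall y'\in 2^\N)(\sigma(y,y')=y)\}.
\]
This set is effectively closed relative to $\sigma$, so `$K_\sigma=\emptyset$' is arithmetical by compactness. A \emph{refutation} of $\vec x$ is either a winning strategy for II, or a winning strategy $\sigma$ for I with $K_\sigma=\emptyset$. We claim that $\vec x$ has no supremum if and only if it has a refutation.

Suppose $s$ is the least element of $U$. Then I wins by playing $s$, so II has no winning strategy. If $\sigma$ is winning for I, then $\sigma(s,y')$ lies in $U$ and is below $s$, for any $y'$. Thus $\sigma(s,y')=s$, and $s\in K_\sigma$. Hence there is no refutation.

Conversely, suppose there is no refutation. By Fact \ref{det}, I has a winning strategy $\sigma$, and there is some $y\in K_\sigma$. Then $y\in U$ and $y\le y'$ for all $y'\in U$, i.e.\ $y$ is the supremum of $\vec x$.

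By the claim, $\ZF$ proves that the failure of $\omega$-completeness is equivalent to the $\Sigma^1_2$-statement that some increasing sequence has a refutation. Now apply Fact \ref{abs}.
\end{proof}

\subsection{Nets and sequentialisation}\label{seq}
The following theorem is Theorem A.

\begin{thm}\label{upper}
The system $\ZF$ proves $\DCPO$, and $\ZF+\DC$ proves $\SUBB$.
\end{thm}
\begin{proof}
Let $P$ be a Borel $\omega$-cpo with code $c$, and let $D\subseteq P$ be directed. Force with finite partial functions from $\N$ to $2^\N$. In the extension $V[G]$, the set $D$ is countable and directed. By Lemma \ref{persist}, it has a supremum $s$ there.

The real $s$ is definable in $V[G]$ from $D$ and $c$. Any two conditions can be made compatible by a permutation of $\N$, so the empty condition decides every bit of $s$. Hence $s\in V$. Since $\le$ is absolute, $s$ is also the supremum of $D$ in $V$. This proves $\DCPO$.

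Now assume $\DC$. The empty condition forces that $s$ is the supremum of an increasing sequence from $D$. Reflect this fact and enough of $\ZF$ to some $V_\theta$, and take a countable $N\prec V_\theta$ containing $D$, $c$, and $s$. The transitive collapse $\bar N$ fixes reals and sends $D$ to $D\cap N$.

Let $g$ be generic over $\bar N$ for the image of our forcing. Then $\bar N[g]$ contains an increasing sequence $\vec x$ from $D\cap N$ and satisfies `$s=\sup\vec x$'. The latter is $\Pi^1_1$, and is therefore true. To obtain $\SUBB$, let $D$ be the range of the given net and choose an index for each term of $\vec x$.
\end{proof}

\begin{cor}[$\ZF+\DC$]\label{scott}
Let $P$ be a Borel $\omega$-cpo. Then $P$ has no strictly increasing $\omega_1$-sequence. Moreover, any monotone map from $P$ to a poset that preserves suprema of increasing sequences is Scott continuous.
\end{cor}
\begin{proof}
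The first part follows from $\SUBB$ and the regularity of $\omega_1$. For the second, let $f$ be such a map and let $\sup D=\sup_n x_n$ with $x_n\in D$ increasing. Then $f(\sup D)=\sup_n f(x_n)$ is an upper bound of $f[D]$, and it lies below any other.
\end{proof}

\begin{rem}\label{sharp}
Both hypotheses on $P$ matter. Sequences of reals, ordered by inclusion of their ranges, form a directed and $\omega$-complete Borel \emph{quasi-order} without a greatest element. If $V=L$, the theories of the pointwise definable limit levels of $L$, ordered by height, form a \emph{coanalytic} set of order type $\omega_1$.
\end{rem}

\subsection{Sequentialisation and Baire category}\label{category}
We give a second proof of $\SUBB$, in which a regularity property takes the place of the higher power sets. The bookkeeping uses the quantifier `there are uncountably many', in the spirit of \cite{Kei}.

Call $A\subseteq\omega_1^0$ \emph{large} if it is non-empty. Call $A\subseteq\omega_1^{k+1}$ \emph{large} if the section $\{\vec\beta:(\alpha,\vec\beta)\in A\}$ is large for uncountably many $\alpha$. This defines largeness in $\omega_1^I$ for any finite linear order $I$. Each of the following holds by induction on the number of coordinates.
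\begin{enumerate}
\item[(L1)] The strictly increasing tuples in a large set form a large set.
\item[(L2)] If a countable union is large, then so is one of its terms.
\item[(L3)] The projection of a large set to a subset of the coordinates is large.
\item[(L4)] Let $J$ be the disjoint union of the suborders $I$ and $I'$, interleaved in any way. If $A\subseteq\omega_1^I$ and $A'\subseteq\omega_1^{I'}$ are large, so is $A\times A'\subseteq\omega_1^J$.
\end{enumerate}

\begin{thm}[$\Z_3$]\label{baire}
Let $P$ be a Borel $\omega$-cpo. Assume that all $\mathbf\Delta^1_2$-sets have the Baire property, or that the supremum operation of $P$ on increasing sequences is Borel. Then the conclusion of $\SUBB$ holds for $P$.
\end{thm}
\begin{proof}
Suppose it fails for a net with range $D$. Then no countable directed subset of $D$ has a supremum that bounds $D$. We can therefore choose an increasing sequence of countable directed sets $D_\alpha\subseteq D$, for $\alpha<\omega_1$, such that $D_{\alpha+1}$ contains an element not below $x_\alpha:=\sup D_\alpha$. The sequence $(x_\alpha)_{\alpha<\omega_1}$ is strictly increasing.

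Let $F\subseteq 2^\N\times 2^\N\times\N^\N$ be a closed set that projects to the strict order of $P$. For $\alpha<\beta$, choose $w_{\alpha\beta}$ with $(x_\alpha,x_\beta,w_{\alpha\beta})\in F$.

A \emph{diagram} consists of a linear order $\lhd$ on a finite set $I\subset\N$ and finite sequences $\sigma_i$ and $\tau_{ij}$, for $i\lhd j$ in $I$, such that the following set is large:
\[
\{(\alpha_i)_{i\in I}\text{ strictly $\lhd$-increasing}: \text{each $x_{\alpha_i}$ extends $\sigma_i$, each $w_{\alpha_i\alpha_j}$ extends $\tau_{ij}$}\}.
\]
Let $\mathcal X$ be the space of all triples $(\lhd,(z_i)_{i\in\N},(v_{ij})_{i\lhd j})$ all of whose finite parts are diagrams, where $\lhd$ linearly orders $\N$, $z_i\in2^\N$, and $v_{ij}\in\N^\N$. This is a closed subset of a product space, and so it is Polish. By (L1)--(L4), every diagram extends to a point of $\mathcal X$. Since $F$ is closed, every point satisfies $z_i<z_j$ in $P$ whenever $i\lhd j$.

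For $k=1,2$, let $\mathcal X_k$ be the Polish space of points of $\mathcal X$ equipped with $k$ initial segments of $\lhd$. Its non-empty basic open sets are given by diagrams equipped with $k$ initial segments. The two projections $\mathcal X_2\to\mathcal X_1$ are continuous. They are also open, since an initial segment of a diagram can be extended by downward closure.

For $p\in\mathcal X_1$ with initial segment $C\ne\emptyset$, put $s(p):=\sup\{z_i:i\in C\}$, and give $s$ a constant value when $C=\emptyset$. The sets $\{p:s(p)(n)=1\}$ are $\mathbf\Delta^1_2$, and they are Borel if the supremum operation is. In both cases, they have the Baire property. They are also invariant under the action of the permutations of $\N$.

This action satisfies the hypothesis of Fact \ref{zeroone}. Indeed, take diagrams on $I$ and $I'$ with initial segments $C$ and $C'$. After a permutation, $I$ and $I'$ are disjoint. Order $I\cup I'$ as
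\[
C\ \lhd\ C'\ \lhd\ I\setminus C\ \lhd\ I'\setminus C',
\]
and let $\tau_{ij}$ be empty for the new pairs. By (L1) and (L4), this is a diagram, and with the initial segment $C\cup C'$ it extends both given ones. Hence $s$ takes a constant value $s_0$ on a comeagre set $\mathcal Y\subseteq\mathcal X_1$.

Finally, consider the non-empty open subset of $\mathcal X_2$ where $0\lhd 1\lhd 2$, the first initial segment contains $0$ but not $1$, and the second contains $2$. Preimages of comeagre sets under continuous open maps are comeagre, so this open set has a point with both projections in $\mathcal Y$. For this point, $s_0\le z_1<z_2\le s_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
Working in $\Z_3$, add $\aleph_1$ Cohen reals. This ccc set forcing preserves $\Z_3$. Each real $a$ of the extension is added by countably many coordinates, and any other coordinate gives a Cohen real over $L[a]$. By Fact \ref{BP} and Theorem \ref{baire}, the extension satisfies $\SUBB$. Thus any $\Pi^1_3$-consequence of $\Z_3+\SUBB$ holds in the extension, and it holds in the ground model by Shoenfield's theorem.
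\end{proof}

\section{Main results II}\label{main2}

\subsection{Introduction}
We prove Theorem B by building a counterexample to $\MAX$ from the absence of certain models of set theory.

\begin{defi}
Let $\rho>\omega$ be a countable limit ordinal. A countable transitive set $M$ is \emph{$\rho$-closed} if it contains every subset of $M$ that has rank below $\rho$ and is definable over $(M,\in)$ with parameters.
\end{defi}

\begin{thm}[$\ZFC^-+V{=}L$]\label{counter}
If there is no $\rho$-closed set, then there is a directed Borel $\omega$-cpo without a greatest element.
\end{thm}

The idea is as follows. A counterexample among quasi-orders is easy to find, and we would like to represent each equivalence class by its least code in $L$. This choice is not Borel, but in Section \ref{names} we order a Borel set of \emph{names} such that each class has a least name. The superfluous names create new increasing sequences, whose suprema need new names, and so on. In Section \ref{words}, we show that this transfinite regress fits in a single Borel order.

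Throughout Sections \ref{names} and \ref{words}, we work in $\ZFC^-+V{=}L$ and assume:
\begin{equation}\label{H}\tag{H}
\text{there is no $\rho$-closed set.}
\end{equation}

\subsection{Comparing strings}
Both steps use a lexicographic order on linear orders that need not be well-founded.

A \emph{string} is a countable (possibly finite or empty) linearly ordered set, whose members we call \emph{entries}. We write $c\sqsubseteq u$ if $c$ is an initial segment of $u$, and $c\sqsubset u$ if it is a proper one. The longest common initial segment of $u$ and $v$ is $u\wedge v$. For $c\sqsubseteq u$, the \emph{germ} of $u$ at $c$ is
\[
u[c]:=\begin{cases}
\gend&\text{if }c=u,\\
e&\text{if $e$ is the least entry of }u\setminus c,\\
\gap&\text{if $u\setminus c$ is non-empty and has no least entry.}
\end{cases}
\]
If $c\sqsubset d\sqsubseteq u$, then $u[c]=d[c]$. Consequently, if $c\sqsubseteq u,v$ and $u[c]\ne v[c]$, then $u\wedge v=c$.

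Given a strict partial order on germs with least element $\gend$, we define
\[
u<v\quad\text{if and only if}\quad u[u\wedge v]<v[u\wedge v].
\]
Note that $u\sqsubset v$ implies $u<v$. Also, if $u\le v$ and $c\sqsubseteq u,v$, then $u[c]\le v[c]$.

\begin{lem}\label{lex}
The relation $<$ is a strict partial order. If $u\le v\le w$, then every common initial segment of $u$ and $w$ is an initial segment of $v$.
\end{lem}
\begin{proof}
Irreflexivity is clear. Let $u<v<w$, and let $e$ be the shorter of the initial segments $u\wedge v$ and $v\wedge w$ of $v$. Then $e\sqsubseteq u,v,w$ and $u[e]\le v[e]\le w[e]$, where at least one inequality is strict. Hence $u\wedge w=e\sqsubseteq v$ and $u<w$.
\end{proof}

We refer to the second part of the lemma as \emph{convexity}. An entry lies in $u\wedge v$ just in case it occurs in both strings with the same ordered set of predecessors. Hence, if equality of entries and the order on germs are Borel in the codes, then so are $\sqsubseteq$ and $<$.

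\subsection{Names for reals}\label{names}
The aim of this section is the following lemma.

\begin{lem}\label{naming}
There are a Borel poset $(\mathcal N,\preceq)$ and a Borel map $r:\mathcal N\to2^\N$ such that $r^{-1}(B)$ has a $\preceq$-least element for every non-empty Borel set $B\subseteq2^\N$.
\end{lem}
\begin{proof}
Consider countable structures $M$ with a binary relation $E$ and a unary predicate $\Lambda$, whose members we call \emph{levels}. Put $\hat x:=\{y:yEx\}$. Let $\Def(b)$ be the family of subsets of $\hat b$ definable over $(\hat b,E)$ with parameters, which is $\{\emptyset\}$ if $\hat b$ is empty. The \emph{trace} of a level $a$ is the set of transitive collapses of those $x\in\hat a$ below which $E$ is well-founded of rank less than $\rho$. Call $M$ \emph{suitable} if:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $E$ is extensional, $\Lambda$ is non-empty and linearly ordered by $E$ without a last element, and every element of $M$ belongs to some level;
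\item $\{\hat x:xEa\}=\bigcup\{\Def(b):b\in\Lambda,\ bEa\}$ for every level $a$;
\item distinct levels have distinct traces;
\item every element of $M$ is definable in $M$ without parameters.
\end{enumerate}
By (a) and (b), $\hat b\subseteq\hat a$ for levels $bEa$. So by (c), the traces ordered by inclusion form a string isomorphic to $\Lambda$. If the levels before $a$ are well-ordered in type $\alpha$, then $(\hat a,E)\cong(L_\alpha,\in)$ by induction, and the trace of $a$ is $L_\alpha\cap V_\rho$.

By (d), a suitable structure is determined by its complete theory $T$, and a copy $M_T$ is computed arithmetically from $T$. Hence the theories of suitable structures form a Borel set, and a code for the string $u_T$ of traces is Borel in $T$.

A \emph{name} is a pair $(T,n)$, where $T$ is such a theory and the $n$-th formula defines an element of $M_T$ that collapses to a member $r(T,n)$ of $2^\N$. Order the germs by
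\[
\gend<e<\gap\quad\text{for all entries }e,
\]
with distinct entries incomparable. Put $(T,n)\prec(T',n')$ if $u_T<u_{T'}$, or if $T=T'$ and $n<n'$. By Lemma \ref{lex}, the names form a Borel poset $(\mathcal N,\preceq)$.

Call $T$, and any name $(T,n)$, \emph{true} if the levels of $M_T$ are well-ordered. In this case $M_T\cong(L_\lambda,\in,\{L_\alpha:\alpha<\lambda\})$ for a limit ordinal $\lambda$, the \emph{height} of $T$. We establish three claims.

\smallskip
\emph{The true names are well-ordered.} True theories of equal height coincide. If $T$ has smaller height than $T'$, then $u_T\sqsubset u_{T'}$.

\smallskip
\emph{Every true name lies below every other name that is not true.} Let $T$ be true of height $\lambda$, and let $T'$ not be true. Let $\delta$ be the type of the longest well-ordered initial segment of the levels of $M_{T'}$. If $\lambda\le\delta$, then $u_T\sqsubset u_{T'}$. If $\delta<\lambda$, the two strings share their first $\delta$ entries. At this initial segment, the germ of $u_T$ is an entry and the germ of $u_{T'}$ is $\gap$. In both cases, $u_T<u_{T'}$.

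\smallskip
\emph{Every $x\in2^\N$ has a true name.} Let $x\in L_{\gamma+1}\setminus L_\gamma$ and put $\lambda:=\gamma+\omega$. We recall the standard argument that $L_\lambda$ is pointwise definable. Its definable elements form an elementary substructure $H$, and $\gamma\in H$. By condensation, $H$ collapses to $L_{\gamma'+\omega}$, where $\gamma'$ is the image of $\gamma$. By elementarity, $H$ contains a real in $L_{\gamma+1}\setminus L_\gamma$. The collapse fixes this real, which therefore lies in $L_{\gamma'+1}\setminus L_{\gamma'}$. Thus $\gamma'=\gamma$ and $L_\lambda\cong H$. In particular, $\lambda$ is countable and (d) holds.

By \eqref{H}, for each $\alpha<\lambda$ there is a set of rank below $\rho$ in $L_{\alpha+1}\setminus L_\alpha$. This gives (c), while (a) and (b) are clear. So $L_\lambda$ is suitable and provides a true name for $x$.

\smallskip
By the three claims, the least true name in $r^{-1}(B)$ exists and is the least element of $r^{-1}(B)$.
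\end{proof}

\subsection{A Borel domain without a greatest element}\label{words}
We fix $\mathcal N$ and $r$ as in Lemma \ref{naming} and introduce three notions: ladders, letters, and words.

First of all, ladders provide positions that can be recognised in a Borel way. For a countable transitive $A\subseteq V_\rho$, let $A^+$ be the set of subsets of $A$ that have rank below $\rho$ and are definable over $(A,\in)$ with parameters. Then $A^+$ is countable and transitive, and $A\subsetneq A^+$ by \eqref{H}.

A \emph{ladder} is a countable family $\mathcal L$ of countable transitive subsets of $V_\rho$, called \emph{rungs}, that is linearly ordered by inclusion and satisfies
\[
A=\Big(\bigcup\{B\in\mathcal L:B\subsetneq A\}\Big)^+\quad\text{for all }A\in\mathcal L.
\]
Ladders need not be well-ordered. Every ladder has exactly one end-extension by a single rung, namely $(\bigcup\mathcal L)^+$.

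Secondly, an \emph{ordinary letter} is a non-empty countable set $X\subseteq\mathcal N$. We put $X\le Y$ if each element of $X$ is $\preceq$-below some element of $Y$, and we identify $X$ and $Y$ if $X\le Y\le X$. Any sequence of ordinary letters has a supremum, namely its union. There is one further letter, $\top$.

A \emph{labelled ladder} is a string of entries $(A,X)$, where $A$ runs through a ladder and each rung carries one letter $X$. We write $u\cat X$ for the result of appending the next rung to $u$, labelled $X$. If $c\sqsubseteq u$ and $u[c]$ is an entry with letter $X$, then $c\cat X\sqsubseteq u$. We may therefore identify a germ that is an entry with its letter. The germs are ordered by
\[
\gend<X<\gap<\top\quad\text{for ordinary letters }X,
\]
together with the above order on ordinary letters. Lemma \ref{lex} now yields a partial order on labelled ladders.

A \emph{code} for a labelled ladder is a real that lists codes for the rungs and, for each rung, either the symbol $\top$ or a sequence of names representing its letter. The set of codes is Borel, and so are the relations $=$, $\sqsubseteq$, and $<$ between the coded objects. We say that $z\in\mathcal N$ \emph{names} $u$ if $r(z)$ is a code for $u$.

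Thirdly, we require each letter to consist of names for what precedes it. Let $\mathcal G_0$ be the set of all codes. Let $\mathcal G_{k+1}$ be the set of codes in which every $z$ listed at a rung names the initial segment before that rung and satisfies $r(z)\in\mathcal G_k$. These sets are Borel and decreasing. Put
\[
\mathcal G:=\bigcap_k\mathcal G_k,\qquad P:=r^{-1}(\mathcal G),\qquad P_u:=\{z\in P:z\text{ names }u\}.
\]
Then a code lies in $\mathcal G$ if and only if every name listed at a rung lies in $P_c$, where $c$ is the initial segment before that rung.

A \emph{word} is a labelled ladder with a code in $\mathcal G$. In other words, each ordinary letter of a word is represented by a subset of $P_c$, for the preceding segment $c$. The following are immediate.
\begin{itemize}
\item The empty string is a word, and initial segments of words are words.
\item The union of a $\sqsubseteq$-increasing sequence of words is a word.
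\item If $u$ is a word, so are $u\cat\top$ and $u\cat X$, for non-empty countable $X\subseteq P_u$.
\end{itemize}
For a word $u$, the codes for $u$ in $\mathcal G$ form a non-empty Borel set. By Lemma \ref{naming}, its preimage $P_u$ has a least element $z_u$. We put $u^*:=u\cat\{z_u\}$.

\begin{lem}\label{succ}
The words form a directed poset in which $u^*$ is the least word strictly above $u$.
\end{lem}
\begin{proof}
Let $u$ and $v$ be incomparable and put $e:=u\wedge v$. The germs $u[e]$ and $v[e]$ are not both $\top$, by the maximality of $e$. Since they are not strictly comparable, neither is $\top$. Hence $e\cat\top$ is above both $u$ and $v$.

Clearly $u<u^*$. Now let $u<v$ and $e:=u\wedge v$. If $e\sqsubset u$, then $u^*[e]=u[e]<v[e]$, so $u^*<v$. If $e=u$, then $v[u]$ is $\gap$, $\top$, or a non-empty subset of $P_u$. In each case $\{z_u\}\le v[u]$, and so $u^*\le v$.
\end{proof}

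\begin{lem}\label{complete}
Every increasing sequence of words has a supremum.
\end{lem}
\begin{proof}
We may assume $u_0<u_1<\cdots$. Let $d_n$ be the longest common initial segment of all $u_m$ with $m\ge n$. Then $d_n\sqsubseteq d_{n+1}$, and $c:=\bigcup_n d_n$ is a word.

We first show that an upper bound $v$ with $c\not\sqsubseteq v$ lies above every extension $u$ of $c$. Put $e:=v\wedge c$ and choose $n$ with $e\sqsubset d_n$. Then $v\wedge u_n=e$, so $u[e]=u_n[e]<v[e]$ and hence $u<v$. It therefore suffices to find an extension of $c$ that is least among the upper bounds extending $c$.

\smallskip
\emph{Case 1: $c\ne d_n$ for all $n$.} Fix $n$ and choose $m>n$ with $d_n\sqsubset d_m$. Suppose $d_n\sqsubset u_n\wedge u_m$. By convexity, the shorter of $u_n\wedge u_m$ and $d_m$ is then an initial segment of all $u_k$ with $k\ge n$, contradicting the definition of $d_n$. So $u_n\wedge u_m=d_n$, and $u_n[d_n]<u_m[d_n]=c[d_n]$. Thus $c$ is an upper bound. It lies below all its extensions, so it is the supremum.

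\smallskip
In the remaining cases, we discard finitely many terms so that $d_n=c\sqsubset u_n$ for all $n$. The germs $u_n[c]$ are increasing. They are not eventually equal to one letter, since $d_n$ would then be longer than $c$. In particular, none of them is $\top$.

\smallskip
\emph{Case 2: each $u_n[c]$ is an ordinary letter.} Represent these letters by sets $X_n\subseteq P_c$ and put $X:=\bigcup_nX_n$. Then $X_n<X$ for all $n$, so the word $c\cat X$ is an upper bound. Any upper bound $v$ extending $c$ satisfies $X_n\le v[c]$ for all $n$. Hence $X\le v[c]$ and $c\cat X\le v$.

\smallskip
\emph{Case 3: $u_n[c]=\gap$ for all large $n$.} The word $c\cat\top$ is an upper bound. Let $v$ be an upper bound extending $c$, so that $v[c]$ is $\gap$ or $\top$. Suppose it is $\gap$, and take $n$ with $u_n[c]=\gap$. Since $u_n<v$ and the germs at $c$ agree, we have $c\sqsubset u_n\wedge v$. By convexity, $u_n\wedge v\sqsubseteq u_m$ for all $m\ge n$, contradicting $d_n=c$. Hence $c\cat\top\sqsubseteq v$, and $c\cat\top$ is the supremum.
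\end{proof}

Words are only given by codes, i.e.\ up to an equivalence relation. We now single out those that come with a canonical real.

\begin{proof}[Proof of Theorem \ref{counter}]
For $z\in P$, let $u$ be the word named by $z$ and put $w(z):=u\cat\{z\}$. This is a word, and a code for it is Borel in $z$. The map $w$ is injective, because the letters $\{z\}$ and $\{z'\}$ are identified only if $z\preceq z'\preceq z$. Hence
\[
z\le_P z'\quad\text{if and only if}\quad w(z)\le w(z')
\]
defines a Borel partial order on the Borel set $P$, isomorphic to the range $R$ of $w$.

For every word $u$, we have $u^*=w(z_u)\in R$. By Lemma \ref{succ}, $R$ is directed and has no greatest element. By the same lemma, every word $u$ has a least element of $R$ weakly above it, namely $u$ if $u\in R$, and $u^*$ otherwise. Applying this to the supremum from Lemma \ref{complete}, every increasing sequence in $R$ has a supremum in $R$.
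\end{proof}

\subsection{Unprovability}
It remains to see that $\rho$-closed sets are models of set theory.

\begin{lem}[$\ZFC^-$]\label{model}
If $M$ is $\rho$-closed, then $A:=M\cap V_\rho$ is a transitive model of $\Z+{}$`$V_\alpha$ exists for all $\alpha$' of height $\rho$.
\end{lem}
\begin{proof}
Since $\rho$ is a limit, $A$ is closed under pairs. The ordinals in $M$ form a definable subset of $M$ that is not in $M$, so $\rho\subseteq M$.

We show by induction on $\eta<\rho$ that $f_\eta:=\langle M\cap V_\zeta:\zeta\le\eta\rangle$ is in $M$. This is the unique function on $\eta+1$ satisfying
\[
f(\zeta)=\{x\in M:(\exists\zeta'<\zeta)(x\subseteq f(\zeta'))\},
\]
a condition that is expressible over $M$. If $f_\zeta\in M$ for all $\zeta<\eta$, then $M\cap V_\eta$ is definable over $M$ from $\eta$, and so lies in $M$. Then $f_\eta$ is also a definable subset of $M$ of rank below $\rho$.

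It follows that $A$ is definable over $M$, using $\rho$ as a parameter if $\rho\in M$. Each instance of union, power set, or separation in $A$ thus asks for a definable subset of $M$ of rank below $\rho$, which lies in $A$. Finally, $\omega\in A$, and the $f_\eta$ witness the existence of the $V_\eta$ in $A$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\xi$ be recursive and work in $\Sx_\xi+\MAX$. By Theorem \ref{counter}, there is a $\rho$-closed set for $\rho:=\omega+\xi+\omega$. By Lemma \ref{model} and Fact \ref{con}, $\Sx_\xi$ is consistent.

Thus $\Sx_\xi+\MAX$ proves the consistency of $\Sx_\xi$. The latter is consistent, as it holds in a level of $L$. By G\"odel's second incompleteness theorem, $\Sx_\xi$ does not prove $\MAX$. The case $\xi=\omega$ covers $\ZC$ and higher-order arithmetic, as noted in Section \ref{systems}.
\end{proof}

\appendix
\section{Borel domains and the G\"odel hierarchy}\label{godel}
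The G\"odel hierarchy orders foundational systems by consistency strength. For natural systems, this is generally observed to agree with the order by inclusion (\cite{Sim}). Figure \ref{fig} shows how our results relate to it.

\begin{figure}[h]
\[
\begin{array}{l|l}
\ZF&\text{proves }\DCPO\text{ and }\MAX\\ \hline
\Sx_\xi\text{ for recursive }\xi&\text{does not prove }\MAX\\
\ZC&\text{does not prove }\MAX\\
\text{higher-order arithmetic with choice}&\text{does not prove }\MAX\\ \hline
\Z_3&\text{has the same $\Pi^1_3$-theorems as }\Z_3+\SUBB
\end{array}
\]
\caption{A side-branch for the strong range}\label{fig}
\end{figure}

By Theorem C, $\ZC$ proves the consistency of $\Z_3+\MAX$. By Theorem B, it does not prove $\MAX$. Hence $\Z_3+\MAX$ lies far below $\ZC$ in consistency strength, while the second-order theorems of the two systems are incomparable under inclusion. Since $\MAX$ is a $\Pi^1_4$-sentence, the class $\Pi^1_3$ in Theorem C cannot be replaced by $\Pi^1_4$.

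Theorem \ref{baire} also locates the source of this behaviour. If the supremum operation is Borel, then $\Z_3$ already replaces nets by sequences. The higher power sets are needed to handle Borel orders whose suprema are not known to have the Baire property.

We leave two questions open. First of all, can $\Z_3$ be lowered to second-order arithmetic in the conservation result for $\MAX$? Secondly, assume $\ZFC^-+V{=}L$. Then $\MAX$ implies that $\rho$-closed sets exist for all countable limit ordinals $\rho>\omega$. We do not know whether the converse holds, or whether $\MAX$ implies Borel determinacy in this setting.

\end{document}
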